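\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf UNIQUENESS OF MEROMORPHIC MAPPINGS SHARING FEWER THAN $2n+3$ HYPERPLANES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider two linearly nondegenerate meromorphic mappings $f,g$ from $\C^m$ to $\C P^n$ and $q$ hyperplanes in general position. Suppose that each hyperplane has the same inverse image, as a set, under both mappings, that these inverse images meet pairwise in codimension at least two, and that $f=g$ on them. Chen and Yan proved that $q\ge 2n+3$ forces $f\equiv g$. We prove that $q\ge 2n+2$ is enough for every $n\ge2$, and that $q\ge \frac32n+19$ is enough for every $n$. If one of the mappings is algebraically nondegenerate, then $n+O(\sqrt n\log n)$ hyperplanes are enough. No assumption on multiplicities is made.
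\end{abstract}

\section{Introduction}

By the five value theorem of R. Nevanlinna \cite{Ne}, a nonconstant meromorphic function on $\C$ is determined by the inverse images of five values, and four values do not suffice. H. Fujimoto \cite{Fu} obtained the first analogue for mappings into $\C P^n$ in 1975, using $3n+2$ hyperplanes and counting multiplicities. In 1983, L. Smiley \cite{Sm} introduced the following setting, in which multiplicities play no role. Two linearly nondegenerate meromorphic mappings $f,g:\C^m\to\C P^n$ and hyperplanes $H_1,\dots,H_q$ in general position are required to satisfy

\medskip
a)\quad $f^{-1}(H_j)=g^{-1}(H_j)$ as sets, for $1\le j\le q$;

b)\quad $\dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\le m-2$ whenever $i\ne j$;

c)\quad $f=g$ on $f^{-1}(H_1)\cup\dots\cup f^{-1}(H_q)$.
\medskip

\noindent Smiley proved that $f\equiv g$ if $q\ge3n+2$. The coefficient $3$ was lowered by G. Dethloff and T. V. Tan \cite{DT}. For a positive integer $p$ they considered the condition

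\medskip
a$_p$)\quad $\min\{\nu_{(f,H_j)},p\}=\min\{\nu_{(g,H_j)},p\}$ for $1\le j\le q$,
\medskip

\noindent which implies a) and coincides with it for $p=1$. The two extreme cases of their main theorem give the following.

\begin{theorem}[Dethloff--Tan]
Under {\rm a$_n$), b), c)}, one has $f\equiv g$ if $q\ge2n+3$. Under {\rm a), b), c)}, one has $f\equiv g$ if $q\ge[11n/4]$ and $n$ is sufficiently large.
\end{theorem}

\noindent Here $[x]$ is the integer part of $x$. In 2009, Z. Chen and Q. Yan \cite{CY} improved both statements at once.

\begin{theorem}[Chen--Yan]
Under {\rm a), b), c)}, one has $f\equiv g$ if $q\ge2n+3$.
\end{theorem}

To our knowledge, $2n+3$ has remained the best bound under these hypotheses. Several results are known for $q=2n+2$ and $n\ge2$. S. D. Quang \cite{Q1,Q2} showed that at most two mappings can share the hyperplanes in the above sense. Quang and L. N. Quynh \cite{QQ} showed that $f\times g$ is algebraically degenerate if one hyperplane is shared with multiplicities truncated at $n+1$. Uniqueness is known when a) is replaced by a$_{n+1}$); see \cite[Theorem 1.2(b)]{Q3}.

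In this paper we settle the case $q=2n+2$, and we show that the coefficient $2$ is not optimal either.

\begin{theorem}\label{main}
Let $f,g:\C^m\to\C P^n$ be linearly nondegenerate meromorphic mappings which satisfy {\rm a), b), c)} for hyperplanes $H_1,\dots,H_q$ in general position. Then $f\equiv g$ in each of the following cases.

\medskip
$1)$\quad $n\ge2$ and $q\ge 2n+2$.

\medskip
$2)$\quad $q\ge\frac32n+19$.

\medskip
$3)$\quad One of $f,g$ is algebraically nondegenerate, and there are positive integers $k\ge2$ and $\ell$ such that
$$k^2\ge n,\qquad \binom{\ell}{[\ell/2]}\ge2k,\qquad q\ge n+3+\ell(k+1).$$
\end{theorem}

\noindent{\bf Remark.} Assertion 1) improves Theorem 2 for every $n\ge2$, and it is false for $n=1$. Assertion 2) is stronger than 1) for $n\ge36$. For $n=10^4$, Theorem 2 requires $20003$ hyperplanes, assertion 2) requires $15019$, and assertion 3), with $k=100$ and $\ell=10$, requires $11013$.

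\medskip
Assertion 2) has the following consequence.

\begin{corollary}
Let $d\ge0$ be an integer and $n\ge2d+38$. Then two linearly nondegenerate meromorphic mappings satisfying {\rm a), b), c)} for $2n-d$ hyperplanes in general position coincide.
\end{corollary}

In assertion 3), take $k=\lceil\sqrt n\,\rceil$ and the least admissible $\ell$. Since $2^\ell/(\ell+1)\le\binom{\ell}{[\ell/2]}\le2^\ell$, we obtain the following.

\begin{corollary}
There are integers $q(n)=n+\big(\frac12+o(1)\big)\sqrt n\,\log_2n$ with the following property. Two linearly nondegenerate meromorphic mappings satisfying {\rm a), b), c)} for $q(n)$ hyperplanes in general position coincide, provided one of them is algebraically nondegenerate.
\end{corollary}

\noindent{\bf Remark.} For linearly nondegenerate mappings, $n+2$ hyperplanes never suffice. Take $f(z)=(1:e^z:\dots:e^{nz})$ and $g(z)=f(-z)$, with the coordinate hyperplanes and the hyperplane $\sum_j(-1)^j\binom njw_j=0$. We do not know whether $n+3$ hyperplanes suffice for $n\ge2$, and we do not claim that the constants $\frac32$ and $19$ are optimal.

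\medskip
We now describe the proofs and the origin of the tools. All three proofs study the quotients $h_j=(f,H_j)/(g,H_j)$.

For $q=2n+2$ the inequalities of Chen and Yan become asymptotic equalities, a fact already exploited in \cite{QQ}. We deduce that the cross ratios of the $h_j$ are small functions. This produces two distinct meromorphic functions which share five small functions outside a negligible set. As in the five small functions theorem of Y. Li and J. Qiao \cite{LQ}, this is impossible; we obtain the contradiction from a theorem of K. Yamanoi \cite{Ya}.

For 2) and 3), the point is that $h_i/h_j$ has zeros and poles over two hyperplanes only, while it equals $1$ over all the others. We use this through a Wronskian of differences of products of a few $h_j$. Such products go back to Fujimoto \cite{Fu}, and Cartan's theorem is applied to minimal linear relations among them in, for example, \cite{Q3}. The idea of bounding the common $1$-points of functions with few zeros and poles by a Wronskian is due to P. Corvaja and U. Zannier \cite{CZ}; see \cite{NWY,LW} for related estimates in value distribution theory. Our estimate shows that, if $f\not\equiv g$, only few hyperplanes can be shared with different multiplicities. The linear relations among the remaining hyperplanes then lead to a contradiction.

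\section{Preliminaries}

We identify a hyperplane $H$ with a linear form defining it. We write $(f,H)$ for the value of this form on a fixed reduced representation of $f$, and $f^{-1}(H)$ for the zero set of $(f,H)$. The following lemma allows us to work in one variable.

\begin{lemma}\label{red}
It suffices to prove Theorem \ref{main} for $m=1$.
\end{lemma}

\noindent{\bf Proof.} Let $m\ge2$. Let $X$ be the union of the indeterminacy loci of $f$ and $g$ and of the sets $f^{-1}(H_i)\cap f^{-1}(H_j)$, $i\ne j$. Then $\dim X\le m-2$. By interpolation at the integers there is a holomorphic map $\gamma:\C\to\C^m$ with dense image. The image of $X\times\C$ under $(x,z)\mapsto x-\gamma(z)$ has measure zero. For $w$ outside this image, the curve $\gamma+w$ avoids $X$. The compositions of $f$ and $g$ with this curve satisfy a), b), c), where b) now means that the inverse images are pairwise disjoint. Since the curve is dense, linear and algebraic nondegeneracy are preserved, and the two compositions coincide only if $f\equiv g$.\hfill$\Box$

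\medskip
For a function $\nu:\C\to\mathbb Z$ with closed discrete support, put
$$N(r,\nu)=\int_1^r\sum_{|z|\le s}\nu(z)\,\frac{ds}{s}\qquad(r>1).$$
For a closed discrete set $Z$, we write $N(r,Z)$ for the counting function of its indicator function. If $\varphi\not\equiv0$ is meromorphic, $\nu_\varphi$ is its zero divisor and $\ord_z\varphi$ its order at $z$. We put $N_\varphi(r)=N(r,\nu_\varphi)$ and $N^{[k]}_\varphi(r)=N(r,\min\{\nu_\varphi,k\})$. Jensen's formula reads
$$N_\varphi(r)-N_{1/\varphi}(r)=\frac1{2\pi}\int_0^{2\pi}\log|\varphi(re^{i\theta})|\,d\theta+O(1).$$
For a holomorphic curve $f$ in projective space, the characteristic function $T_f(r)$ is, up to a constant, the mean value of $\log\|f\|$ on $|z|=r$, computed from a reduced representation. A meromorphic function $\varphi$ is regarded as a curve in $\C P^1$, and $m(r,\varphi)$ is the mean value of $\log^+|\varphi|$.

We call a set $X\subset[2,\infty)$ \emph{exceptional} if $\int_X d\log\log r<\infty$. Sets of finite Lebesgue measure are exceptional. A finite union of exceptional sets is exceptional and has unbounded complement. Besides the First Main Theorem we use the following three results, each valid for $r$ outside an exceptional set.

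\medskip
\noindent{\bf Logarithmic Derivative Lemma.} {\it If $\varphi$ is a nonconstant meromorphic function and $k\ge1$, then $m(r,\varphi^{(k)}/\varphi)=o(T_\varphi(r))$.}

\medskip
\noindent{\bf Second Main Theorem} (Cartan). {\it If $f:\C\to\C P^n$ is linearly nondegenerate and $H_1,\dots,H_q$ are in general position, then}
$$(q-n-1)T_f(r)\le\sum_{j=1}^qN^{[n]}_{(f,H_j)}(r)+o(T_f(r)).$$

\noindent{\bf Yamanoi's Theorem} \cite[Theorem 1]{Ya}. {\it Let $F$ be a nonconstant meromorphic function on $\C$, and let $a_1,\dots,a_p$ be distinct meromorphic functions different from $F$. For every $\varepsilon>0$ there is a constant $K$ such that}
$$(p-2-\varepsilon)T_F(r)\le\sum_{l=1}^pN^{[1]}_{F-a_l}(r)+K\sum_{l=1}^pT_{a_l}(r)+o(T_F(r)).$$
Applying a constant M\"obius transformation, we may allow one $a_l$ to be the constant $\infty$. The corresponding term then counts the poles of $F$.

\medskip
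Finally, we need a local estimate for Wronskians. Let $\varphi_1,\dots,\varphi_k$ be linearly independent meromorphic functions. Suppose that they are divided into groups, and that the $i$-th group consists of $k_i$ functions of order at least $o_i$ at $z$. Then
\begin{equation}\label{wr}
\ord_zW(\varphi_1,\dots,\varphi_k)\ge\sum_i\left(k_io_i+\binom{k_i}2\right)-\binom k2 .
\end{equation}
Indeed, after a constant change of basis inside the $i$-th group, its members have orders at least $o_i,o_i+1,\dots,o_i+k_i-1$. Each term of the determinant involves $\binom k2$ differentiations in total.

\section{Proof of Theorem 3}

Throughout this section $m=1$, the mappings $f,g$ are linearly nondegenerate and satisfy a), b), c), and we assume that $f\not\equiv g$. Put
$$c=q-n-1,\qquad f_j=(f,H_j),\qquad g_j=(g,H_j),\qquad h_j=f_j/g_j .$$
Let $E_j$ be the common zero set of $f_j$ and $g_j$. These sets are pairwise disjoint; let $E$ be their union. We usually omit the variable $r$, and we write
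$$T=T_f+T_g,\qquad N_j=N(r,E_j),\qquad N_J=\sum_{j\in J}N_j,\qquad N=N(r,E).$$
The symbol $S$ denotes any quantity which is $o(T(r))$ outside an exceptional set.

By c), the reduced representations of $f$ and $g$ are proportional at every point of $E$. Hence:
\begin{equation}\label{val}
\text{for } z\in E_l,\text{ the values } h_j(z),\ j\ne l,\text{ are finite, nonzero and equal.}
\end{equation}
Let $D\subset\{1,\dots,q\}$. The Second Main Theorem for $f$, $g$ and the hyperplanes $H_j$ with $j\notin D$ gives
\begin{equation}\label{smt}
(c-\sharp D)\,T\le2n\,(N-N_D)+S .
\end{equation}
(This is trivial if $\sharp D\ge c$.)

As in \cite{DT}, write $i\sim j$ if $h_i\equiv h_j$. Every equivalence class has at most $n$ elements, because $f\not\equiv g$ and any $n+1$ of the forms $H_j$ are coordinates. From \eqref{val} and $h_i/h_j=f_ig_j/(f_jg_i)$ we get
\begin{equation}\label{quot}
N-N_i-N_j-O(1)\le T_{h_i/h_j}\le T+O(1)\qquad(i\not\sim j).
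\end{equation}

Assertions 2) and 3) rest on four lemmas. Let $\U=\{u_1,\dots,u_M\}$ be a family of nonzero meromorphic functions. We write $T_\U$ for the characteristic function of the curve $(u_1:\dots:u_M)$, and $\U^{-1}$ for the family of reciprocals. Given a closed discrete set $Z$, put
$$d_\U(z)=\sharp\{(\alpha,\beta):\alpha<\beta,\ (u_\alpha/u_\beta)(z)\ne1\}\qquad(z\in Z),$$
and $d_\U=0$ outside $Z$. Note that $d_\U=d_{\U^{-1}}$.

\begin{lemma}\label{gcd}
Let $M\ge3$. Suppose that each quotient $u_\alpha/u_\beta$ with $\alpha\ne\beta$ is nonconstant, has characteristic function $O(T)$, and has all its zeros and poles in $Z$. Then one of the following holds.

{\rm(i)} There are subfamilies $\U''\subset\U'\subset\U$ with $M'-1$ and $M'$ members, where $M'\ge3$, such that
$$(M'-2)N(r,Z)\le N(r,d_{\U'})+N(r,d_{\U''})+S .$$

{\rm(ii)} $(M-1)N(r,Z)\le\frac12\big(T_\U+T_{\U^{-1}}\big)+N(r,d_\U)+S$.
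\end{lemma}

\noindent{\bf Proof.} Steps 1 and 2 below apply equally to every subfamily of $\U$ or $\U^{-1}$ with at least two members. Put
$$\Delta_\alpha=\frac{W(u_1,\dots,\widehat{u_\alpha},\dots,u_M)}{u_1\cdots\widehat{u_\alpha}\cdots u_M}.$$
This function does not change when all the $u_\beta$ are multiplied by a common meromorphic factor. Dividing by $u_1$ and using the Logarithmic Derivative Lemma, we get $m(r,\Delta_\alpha)=S$.

For $z\in Z$, the relation $(u_\alpha/u_\beta)(z)=1$ divides $\U$ into groups. The members of a group have the same order at $z$. If the groups have sizes $M_i$, then
$$d_\U(z)=\binom M2-\sum_i\binom{M_i}2 .$$

{\it Step 1. If $\U$ is linearly independent, then}
\begin{equation}\label{ind}
(M-1)N(r,Z)\le T_{\U^{-1}}+N(r,d_\U)+S .
\end{equation}
Multiply by a common factor so that the $1/u_\alpha$ are entire and have no common zero. Consider
$$\Phi=\frac{W(u_2-u_1,\dots,u_M-u_1)}{u_1\cdots u_M}=\sum_{\alpha=1}^M(-1)^{\alpha-1}\frac{\Delta_\alpha}{u_\alpha}\not\equiv0 .$$
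The second expression and Jensen's formula give $N_\Phi-N_{1/\Phi}\le T_{\U^{-1}}+S$. Outside $Z$ the $u_\alpha$ are holomorphic and nonzero, so $\Phi$ is holomorphic there.

Let $z\in Z$, and let $o_i\le0$ be the order of the members of the $i$-th group. Choose $\beta$ with $\ord_zu_\beta=0$. Up to sign, the numerator of $\Phi$ is the Wronskian of the differences $u_\alpha-u_\beta$, $\alpha\ne\beta$. If the $i$-th group does not contain $u_\beta$, it supplies $M_i$ differences of order at least $o_i$. If it contains $u_\beta$, it supplies $M_i-1$ differences of order at least $1$. Since $M_i-1+\binom{M_i-1}2=\binom{M_i}2$, estimate \eqref{wr} gives
$$\ord_z\Phi\ge\sum_i\binom{M_i}2-\binom{M-1}2=M-1-d_\U(z).$$
This proves \eqref{ind}.

{\it Step 2. If $\U$ is linearly dependent and all its proper subfamilies are linearly independent, then}
\begin{equation}\label{dep}
T_\U\le N(r,d_\U)+S .
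\end{equation}
This is Cartan's argument. Normalize now so that the $u_\alpha$ are entire and have no common zero. All coefficients of the linear relation are nonzero. Hence each $\Delta_\alpha/u_\alpha$ is a nonzero constant multiple of $\Psi=\Delta_1/u_1\not\equiv0$. It follows that $|\Psi|\max_\alpha|u_\alpha|\le K\max_\alpha|\Delta_\alpha|$ for a constant $K$, and so $T_\U\le N_{1/\Psi}+S$.

The function $\Psi$ is holomorphic outside $Z$. For $z\in Z$, choose $\alpha$ with $u_\alpha(z)\ne0$. By \eqref{wr}, $\ord_z\Psi=\ord_z\Delta_\alpha\ge-d_\U(z)$. This proves \eqref{dep}.

{\it Step 3.} If both $\U$ and $\U^{-1}$ are linearly independent, we apply Step 1 to each of them and take the mean. This gives (ii).

Otherwise, choose $\U'\subset\U$ of least cardinality $M'$ such that $\U'$ or $\U'^{-1}$ is linearly dependent. By symmetry we may assume that $\U'$ is dependent. No two members are proportional, so $M'\ge3$. Let $\U''$ be obtained from $\U'$ by removing one member. By minimality, Step 1 applies to $\U''^{-1}$ and Step 2 applies to $\U'$. Since $T_{\U''}\le T_{\U'}+O(1)$, we obtain
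$$(M'-2)N(r,Z)\le T_{\U''}+N(r,d_{\U''})+S\le N(r,d_{\U'})+N(r,d_{\U''})+S,$$
which is (i).\hfill$\Box$

\medskip
We separate the hyperplanes according to whether they are shared with multiplicities:
$$\mathcal C=\{j:\nu_{f_j}=\nu_{g_j}\},\qquad \mathcal B=\{1,\dots,q\}\setminus\mathcal C .$$
For $j\in\mathcal C$, the function $h_j$ is entire and has no zeros. For $j\in\mathcal B$, it has a zero or a pole at some point of $E_j$, and there all the other $h_i$ are finite and nonzero. We first apply Lemma \ref{gcd} to indices in $\mathcal B$.

\begin{lemma}\label{prod}
Let $J\subset\mathcal B$ have $\ell$ elements, and let $\mathcal I$ be a family of $M\ge3$ distinct subsets of $J$, all of the same cardinality. Let $M_j$ be the number of members of $\mathcal I$ containing $j$, and put $\delta=\max_{j\in J}M_j(M-M_j)$. Then one of the following inequalities holds:
\begin{align}
N&\le\frac{M(M-1)}{2(M-2)}\,N_J+S,\label{altA}\\
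(M-1)N&\le\frac\ell2\,T+(\delta-1)N_J+S.\label{altB}
\end{align}
\end{lemma}

\noindent{\bf Proof.} Let $s$ be the common cardinality. Take $Z=E$, and let $\U$ consist of the functions
$$u_I=\prod_{j\in I}f_j\prod_{j\in J\setminus I}g_j\qquad(I\in\mathcal I).$$
For $I\ne I'$ we have
$$u_I/u_{I'}=\prod_{j\in I\setminus I'}h_j\Big/\prod_{j\in I'\setminus I}h_j .$$
This quotient is nonconstant because $J\subset\mathcal B$. Its zeros and poles lie in $E$, and its characteristic function is $O(T)$. The two products have equally many factors. So by \eqref{val} the quotient equals $1$ on $E_j$, unless $j$ belongs to exactly one of $I,I'$. Therefore $N(r,d_\U)\le\delta N_J$. For the same reason, $N(r,d_{\U'})\le[M'^2/4]N_J$ for any subfamily $\U'$ with $M'$ members.

In case (i) of Lemma \ref{gcd} we get
$$(M'-2)N\le\left(\Big[\frac{M'^2}4\Big]+\Big[\frac{(M'-1)^2}4\Big]\right)N_J+S=\binom{M'}2N_J+S .$$
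The sequence $\binom{M'}2/(M'-2)$ is nondecreasing for $M'\ge3$, so \eqref{altA} follows.

In case (ii), note that all the $u_I$ vanish on $\bigcup_{j\in J}E_j$. Hence
$$T_\U\le sT_f+(\ell-s)T_g-N_J+O(1).$$
The product $u_Iu_{J\setminus I}$ does not depend on $I$, so $\U^{-1}$ defines the same curve as the functions $u_{J\setminus I}$. Hence
$$T_{\U^{-1}}\le(\ell-s)T_f+sT_g-N_J+O(1),$$
and \eqref{altB} follows.\hfill$\Box$

\medskip
Next we turn to the indices in $\mathcal C$.

\begin{lemma}\label{rank}
Let $c\ge4$. Then there are entire functions $h$ and $t$ without zeros, with $t$ nonconstant, as well as integers $e(j)$ and constants $\lambda(j)\ne0$, such that
$$h_j=\lambda(j)\,h\,t^{e(j)}\qquad(j\in\mathcal C).$$
Moreover, $e(i)=e(j)$ if and only if $i\sim j$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $\mathcal C\ne\emptyset$. Fix $i\in\mathcal C$ and put $h=h_i$. The group of entire functions without zeros, taken modulo constants, is torsion free. So it is enough for the first assertion to show that the $h_j/h$, $j\in\mathcal C$, generate a subgroup of rank at most one.

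Suppose that $\varphi=h_j/h$ and $\psi=h_l/h$ are multiplicatively independent modulo constants. Apply Lemma \ref{gcd} to
$$\U=\{\varphi^\alpha\psi^\beta:0\le\alpha,\beta\le4n\},\qquad Z=E\setminus(E_i\cup E_j\cup E_l).$$
Here $M-1=4n(4n+2)$, and $d_\U=0$ by \eqref{val}. By \eqref{quot}, both $T_\U$ and $T_{\U^{-1}}$ are at most $4n(T_\varphi+T_\psi)+O(1)\le8nT+O(1)$. Either case of the lemma therefore gives $N(r,Z)\le T/(2n+1)+S$. But \eqref{smt} with $D=\{i,j,l\}$ gives $T\le2nN(r,Z)+S$, a contradiction.

If $i,j\in\mathcal C$ are any indices with $e(i)=e(j)$, then $h_i/h_j$ is constant. By \eqref{smt} the set $E\setminus(E_i\cup E_j)$ is not empty, so the constant is $1$ by \eqref{val}. The converse is clear.\hfill$\Box$

\begin{lemma}\label{many}
Let $c\ge4$.

{\rm(i)} If $c>\frac n2+2$, then $\sharp\mathcal B\ge c-\frac{n+1}2$.

{\rm(ii)} If $f$ or $g$ is algebraically nondegenerate, then $\sharp\mathcal B\ge c-1$.
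\end{lemma}

\noindent{\bf Proof.} Put $c'=c-\sharp\mathcal B=\sharp\mathcal C-n-1$. We may assume that $c'\ge1$. The space of relations
$$R=\Big\{a=(a_j)_{j\in\mathcal C}:\ \sum_{j\in\mathcal C}a_jH_j=0\Big\}$$
has dimension $c'$. Let $A_1,\dots,A_\kappa$ be the equivalence classes in $\mathcal C$. By Lemma \ref{rank}, the functions $h_j$ with $j\in A_k$ all equal $\eta_k=\lambda_kht^{e_k}$. After renumbering the classes and changing $h$, we have $0=e_1<\dots<e_\kappa$.

For $a\in R$ put $L_{a,k}=\sum_{j\in A_k}a_jH_j$ and $G_k=L_{a,k}(g)$. Then $L_{a,k}(f)=\eta_kG_k$, and so
\begin{equation}\label{rel}
\sum_kG_k=0,\qquad\sum_k\eta_kG_k=0 .
\end{equation}
We say that $a$ \emph{meets} $A_k$ if $a_j\ne0$ for some $j\in A_k$. Since $\sharp A_k\le n$ and $g$ is linearly nondegenerate, this is equivalent to $L_{a,k}\ne0$, and also to $G_k\not\equiv0$. The $\eta_k$ are distinct, so \eqref{rel} shows that
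\begin{equation}\label{three}
\text{every nonzero } a\in R\text{ meets at least three classes.}
\end{equation}

(i) Put $\theta=(c-2)/(2n)$, so that $\theta>\frac14$. By \eqref{smt} and \eqref{quot},
\begin{equation}\label{gap}
\theta T\le(e_{k+1}-e_k)T_t+S\quad(1\le k<\kappa),\qquad(e_\kappa-e_1)T_t\le T+O(1).
\end{equation}
Hence $\kappa\le4$. By \eqref{three}, $\kappa$ is $3$ or $4$.

Suppose that $\kappa=4$. We claim that every nonzero $a\in R$ meets $A_2$. Otherwise $a$ meets exactly $A_1,A_3,A_4$, and \eqref{rel} gives $(\eta_1-\eta_3)G_1=(\eta_3-\eta_4)G_4$. For $k\ne l$, the function $\eta_k/\eta_l$ is nonconstant and omits $0$ and $\infty$. The two Main Theorems then give $N_{\eta_k-\eta_l}=|e_k-e_l|T_t+S$. Thus
$$N_{G_4}\ge\big((e_3-e_1)-(e_4-e_3)\big)T_t+S .$$
The entire function
$$L_{a,1}(f)L_{a,4}(g)-L_{a,1}(g)L_{a,4}(f)=(\eta_1-\eta_4)G_1G_4\not\equiv0$$
is bounded by a constant multiple of $\|f\|\,\|g\|$. By Jensen's formula and \eqref{gap},
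$$T\ge(e_4-e_1)T_t+N_{G_4}+S\ge2(e_3-e_1)T_t+S\ge4\theta T+S .$$
This is impossible, and the claim follows. Replacing $t$ by $1/t$ reverses the order of the classes, so every nonzero $a\in R$ also meets $A_3$.

We can now divide $\mathcal C$ into three parts such that no nonzero element of $R$ vanishes identically on one of them. For $\kappa=3$ the parts are $A_1,A_2,A_3$, by \eqref{three}. For $\kappa=4$ they are $A_2$, $A_3$ and $A_1\cup A_4$, by the claim and \eqref{three}. Each part has at least $\dim R=c'$ elements. Hence $n+1+c'\ge3c'$, which proves (i).

(ii) By symmetry we may assume that $g$ is algebraically nondegenerate. For nonzero $a\in R$, consider the polynomial
$$Q_a(X,w)=\sum_k\lambda_kX^{e_k}L_{a,k}(w),$$
which is a linear form in $w=(w_0,\dots,w_n)$ with coefficients in $\C[X]$. Write $Q_a=p_a(X)Q_a^*(X,w)$, where $p_a$ is a greatest common divisor of these coefficients. Then $Q_a^*$ is irreducible and $Q_a^*(0,w)\ne0$. Since $t$ is nonconstant, \eqref{rel} gives $Q_a^*(t,g)\equiv0$. In particular $Q^*_a$ has positive degree in $X$.

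If $Q_a^*$ and $Q_{a'}^*$ were not proportional, their resultant with respect to $X$ would be a nonzero homogeneous polynomial in $w$ vanishing on $g$. This is excluded. So the forms $Q_a^*(0,w)$ are all proportional to one linear form $L\ne0$. Looking at the lowest power of $X$ in $Q_a$, we see that for every nonzero $a\in R$ the first nonzero form among $L_{a,1},\dots,L_{a,\kappa}$ is proportional to $L$.

Let $k$ be the least index such that some element of $R$ meets $A_k$. The linear map $a\mapsto L_{a,k}$ on $R$ has image $\C L$. If $c'\ge2$, its kernel contains some $a'\ne0$, and the first class met by $a'$ is some $A_l$ with $l>k$. Then $L$ is a linear combination of the $H_j$ with $j\in A_k$, and also of the $H_j$ with $j\in A_l$. The difference of the two expressions is a nonzero element of $R$ which meets only two classes. This contradicts \eqref{three}. Hence $c'\le1$.\hfill$\Box$

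\bigskip
\noindent{\bf Proof of Theorem 3.} By Lemma \ref{red}, it remains to derive a contradiction from the standing assumptions of this section in each of the three cases.

\medskip
1) Discarding hyperplanes, we may assume that $q=2n+2$, so that $c=n+1$. Put
$$P_{ij}=f_ig_j-f_jg_i=g_ig_j(h_i-h_j),\qquad\mu_j=\min\{\nu_{f_j},\nu_{g_j}\}.$$
Let $\chi_j$ and $\chi$ be the indicator functions of $E_j$ and $E$. For $i\not\sim j$ we have $P_{ij}\not\equiv0$. This function vanishes on $E$, and to order at least $\mu_i$ on $E_i$ and $\mu_j$ on $E_j$. So we can write
\begin{equation}\label{div}
\nu_{P_{ij}}=\chi+(\mu_i-\chi_i)+(\mu_j-\chi_j)+\rho_{ij},\qquad\rho_{ij}\ge0 .
\end{equation}

{\it The divisors $\rho_{ij}$ are negligible.} This is the equality case of the argument of \cite{CY}, with the pairing of \cite{DT}. Fix $i\not\sim j$. List the other $2n$ indices class by class, and pair the $k$-th with the $(k+n)$-th for $1\le k\le n$. Together with $\{i,j\}$, this divides $\{1,\dots,q\}$ into $n+1$ pairs of inequivalent indices. For each pair $\{k,l\}$ we have $N_{P_{kl}}\le T+O(1)$. Summing \eqref{div} over the pairs gives
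$$nN+\sum_{l=1}^qN(r,\mu_l)+N(r,\rho_{ij})\le(n+1)T+O(1).$$
On the other hand, $\min\{\nu_{f_l},n\}+\min\{\nu_{g_l},n\}\le n\chi_l+\mu_l$. So the Second Main Theorem gives
$$(n+1)T\le nN+\sum_{l=1}^qN(r,\mu_l)+S .$$
Hence $N(r,\rho_{ij})=S$. Let $Y$ be the union of the supports of all the $\rho_{ij}$. Then $N(r,Y)=S$.

{\it There are at least five classes.} Suppose that $i\sim i'$ with $i\ne i'$, and choose $j\not\sim i$. By \eqref{val}, the function $h_i-h_j=h_{i'}-h_j$ vanishes on $E_i$. Hence $\nu_{P_{ij}}>\nu_{g_i}\ge\mu_i$ on $E_i$. Thus $E_i\subset Y$ and $N_i=S$.

Let $D$ be the set of indices which form a class by themselves. We have shown that $N-N_D=S$, so $\sharp D\ge n+1$ by \eqref{smt}. If $\sharp D=n+1$, the other $n+1$ indices fill at least two classes. If $\sharp D=n+2$, the other indices fill at least one. So in every case there are at least $n+3\ge5$ classes. We may assume that $1,\dots,5$ are pairwise inequivalent.

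{\it Two functions sharing five small functions.} Define
$$F=\frac{h_3-h_2}{h_3-h_1},\qquad \widetilde F=\frac{h_1}{h_2}\,F,\qquad a_l=F\,\frac{h_l-h_1}{h_l-h_2}\quad(l=1,3,4,5),$$
and put $a_2=\infty$. Then $F\not\equiv\widetilde F$, and both functions have characteristic $O(T)$. We have $a_1=0$ and $a_3=1$. The five $a_l$ are distinct, because they are the images of $h_1,\dots,h_5$ under one M\"obius transformation over the field of meromorphic functions. For $l=4,5$,
$$a_l=\frac{P_{32}P_{l1}}{P_{31}P_{l2}},\qquad a_l-1=\frac{P_{12}P_{l3}}{P_{31}P_{l2}} .$$
In each numerator and denominator, each of the indices $1,2,3,l$ occurs exactly once. By \eqref{div}, all zeros, poles and $1$-points of $a_l$ therefore lie in $Y$. The Second Main Theorem gives $T_{a_l}=S$; this is trivial if $a_l$ is constant.

For $l=1,3,4,5$, a direct computation gives
$$F-a_l=\frac{g_l}{g_2}\cdot\frac{P_{12}P_{32}}{P_{31}P_{l2}},\qquad
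\widetilde F-a_l=\frac{f_l}{f_2}\cdot\frac{P_{12}P_{32}}{P_{31}P_{l2}} .$$
By \eqref{div}, the order of $F-a_l$ at points outside $Y$ is
$$(\nu_{g_l}-\mu_l+\chi_l)-(\nu_{g_2}-\mu_2+\chi_2).$$
So, outside $Y$, the zeros of $F-a_l$ are exactly the points of $E_l$, and the poles of $F$ are exactly the points of $E_2$. The same holds for $\widetilde F$. Yamanoi's Theorem with $p=5$ and $\varepsilon=\frac12$ yields
$$\tfrac52\,T_F\le N+S,\qquad\tfrac52\,T_{\widetilde F}\le N+S .$$
These inequalities are trivial for a constant function.

The functions $F$ and $\widetilde F$ take the same value in $\C P^1$ at every point of $E\setminus Y$. Indeed, both vanish on $E_1\setminus Y$, both have poles on $E_2\setminus Y$, and $h_1/h_2=1$ on the other sets $E_j$. Since $F\not\equiv\widetilde F$, it follows that
$$N\le T_F+T_{\widetilde F}+S\le\tfrac45N+S .$$
Thus $N=S$, which contradicts \eqref{smt} with $D=\emptyset$.\hfill$\Box$

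\medskip
2) Now $c\ge\frac n2+18$. Lemma \ref{many}(i) gives $\sharp\mathcal B\ge\frac{35}2$, so we can choose $D\subset\mathcal B$ with $\sharp D=18$. Choose a sequence $r\to\infty$ along which all the bounded quotients $N_j/T$ converge, and which avoids the finitely many exceptional sets arising in \eqref{smt} and Lemma \ref{prod}. Put
$$x_j=\lim\frac{N_j}T,\qquad y=\lim\frac NT,\qquad x=\frac1{18}\sum_{j\in D}x_j .$$
By \eqref{smt},
\begin{equation}\label{low}
y\ge18x+\tfrac14 .
\end{equation}
For $\ell=4,5,6$, let $J$ consist of $\ell$ indices of $D$ with the smallest $x_j$. Then $\sum_{j\in J}x_j\le\ell x$. Apply Lemma \ref{prod} to the family of all subsets of $J$ with $[\ell/2]$ elements. In each row of the following table, one of the two inequalities holds.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\ell&M&\delta&\text{from \eqref{altA}}&\text{from \eqref{altB}}\\ \hline
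4&6&9&y\le15x&5y\le2+32x\\
5&10&24&y\le\frac{225}8x&9y\le\frac52+115x\\
6&20&100&y\le\frac{190}3x&19y\le3+594x
\end{array}$$
We combine the rows, in order, with \eqref{low}.

For $\ell=4$ the first inequality is impossible. The second gives $x\le\frac3{232}$.

For $\ell=5$ the first inequality would give $x\ge\frac2{81}>\frac3{232}$. So the second holds, and it gives $x\le\frac1{188}$.

For $\ell=6$ the first inequality gives $x\ge\frac3{544}$, and the second gives $x\ge\frac1{144}$. Both numbers exceed $\frac1{188}$, so we have a contradiction.\hfill$\Box$

\medskip
3) Now $c\ge\ell(k+1)+2$. Lemma \ref{many}(ii) gives $\sharp\mathcal B>\ell(k+1)$. Define $x_j$ and $y$ as in 2). By \eqref{smt}, $y\ge c/(2n)>0$. Let $J$ consist of $\ell$ indices of $\mathcal B$ with the smallest $x_j$. Then
\begin{equation}\label{small}
\sum_{j\in J}x_j\le\frac{\ell\,y}{\sharp\mathcal B}<\frac y{k+1}.
\end{equation}
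Apply Lemma \ref{prod} to any $M=2k$ distinct subsets of $J$ with $[\ell/2]$ elements. Then $\delta\le k^2$. Since $k\ge2$, we have
$$\frac{M(M-1)}{2(M-2)}=\frac{k(2k-1)}{2k-2}\le k+1,$$
so \eqref{small} excludes \eqref{altA}. Therefore \eqref{altB} holds, and with \eqref{small} it gives
$$(2k-1)y\le\frac\ell2+(k-1)y .$$
Hence $c\le2ny\le n\ell/k\le\ell k$. This contradicts $c\ge\ell(k+1)+2$, and Theorem 3 is proved.\hfill$\Box$

\end{document}
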